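\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\begin{center}
{\Large Random unit clauses and the 3-SAT satisfiability threshold}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\footnotesize \textbf{Abstract} : We give a short proof of the theorem of
Dubois, Boufkhad and Mandler that a random 3-SAT formula with $4.506$ clauses
per variable is almost always unsatisfiable. One linear inequality, which
trades a random 3-clause for a random unit clause, bounds the probability of
satisfiability in closed form. The remaining arithmetic is done by hand, and
even gives $4.4$ in place of $4.506$.}

\section{Introduction}

A random 3-SAT formula with $n$ variables and $cn$ clauses passes abruptly
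from satisfiable to unsatisfiable as $c$ grows. Friedgut \cite{Fri} showed the
transition to be sharp, and Carenini \cite{Car} recently proved that its
location tends to a constant $c_0$. Statistical physics puts $c_0$ near
$4.267$ \cite{MMZ}, a value confirmed in a recent preprint of Achlioptas and
Vorobyev \cite{AV2}.

Upper bounds on $c_0$ have come from two sources. The first is the first
moment method, whose successive refinements gave, among others, $5.191$,
$4.76$, $4.643$, $4.602$, $4.506$ and $4.4898$ (see
\cite{FP,KMPS,DB,KKKS,DBM,DKMP}). The bound $4.506$, due to Dubois, Boufkhad
and Mandler \cite{DBM}, comes from counting locally extremal solutions of
formulae with a typical distribution of signed occurrences. It requires a
non-concave maximization in many variables, completed by computer, and so does
the bound $4.4898$.

The second source is the interpolation method of Franz and Leone \cite{FL} and
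Panchenko and Talagrand \cite{PT}, in which clauses are gradually replaced by
constraints on single variables. Achlioptas and Menchaca-M\'endez \cite{AMM}
applied it to the least number of violated clauses. Building on this, Vorobyev
\cite{Vor} obtained $4.268$, and Achlioptas and Vorobyev \cite{AV1} then
reached the predicted value. Vorobyev's argument is the simplest we know that
implies the theorem of \cite{DBM}, and it is the closest to ours. It takes the
expected logarithm of an exponential moment of the least number of violated
clauses, and expands its increments over independent replicas. It then passes
to a Poisson number of clauses and back, has a 128-term estimate verified by
machine, and concludes with a concentration inequality.

We show that all these steps can be dropped when the aim is $4.506$, or even
$4.4$. The replacement of clauses can be performed on the \emph{probability of
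satisfiability itself}, with the number of clauses fixed, and it then amounts
to a linear recurrence. Our constant is weaker than those of \cite{Vor,AV1};
what is gained is a complete proof in about two pages, which quotes nothing
beyond Stirling's formula.

The ingredients have precedents. Replacing clauses by one-variable constraints
is the idea of \cite{FL,PT,AMM}. The cubic inequality (\ref{cubic}) below is
the usual convexity step of that method \cite{PT,LO}; both its factored form
and its iteration by Pascal's rule appear in \cite{Vor}, applied to the
logarithmic quantity just described. Bayati, Gamarnik and Tetali \cite{BGT}
interpolated the probability of satisfiability by means of frozen variables,
in order to compare different values of $n$. Frozen variables also serve to
compare clauses of lengths $k-1$ and $k$ in OpenAI's proof that the threshold
exists, as expounded in \cite{Gam}. Our contribution is to combine these ideas
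into the explicit bound of Proposition \ref{bound}.

We next fix the model and state the result, then describe the plan of the
proof.

\subsection{Probabilistic model.}\label{model}

There are $n$ boolean variables $x_1,\dots,x_n$, hence $2n$ literals. A
\emph{random 3-clause} is the disjunction of three literals drawn
independently and uniformly, and a \emph{random unit clause} is a single
uniform literal. A \emph{solution} of a formula is a truth assignment
satisfying all its clauses. As in \cite{DBM}, we work in the
\emph{ordered-clauses} model, where a formula is the conjunction of $m$
independent random 3-clauses. In the \emph{non-ordered-clauses} model, the $m$
clauses are instead drawn independently and uniformly from the $8\binom n3$
clauses on three distinct variables.

\begin{theorem}\label{main}
Let $c\ge 4.4$; in particular, one may take $c=4.506$. In either model, the
probability that a formula with $n$ variables and $\lfloor cn\rfloor$ clauses
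is satisfiable tends to $0$, exponentially fast, as $n\to\infty$.
\end{theorem}

Adding clauses cannot create solutions, so it is enough to treat $c=4.4$. It
is also enough to treat the ordered-clauses model. Indeed, conditioning that
model on every clause having three distinct variables yields the other one.
The conditioning event has probability
$[(1-1/n)(1-2/n)]^{\lfloor cn\rfloor}\to e^{-3c}>0$, so only a constant factor
is lost.

\subsection{Outline.}

A new clause makes a satisfiable formula unsatisfiable exactly when each of
its literals is false in all solutions. If a proportion $q$ of the literals
have this property, a random 3-clause is fatal with probability $q^3$, and a
random unit clause with probability $q$. We know nothing about $q$. However,
$q^3$ lies above each of its tangents for $q\ge0$, so the two kinds of clause
can be compared whatever $q$ may be. This suggests allowing both kinds in the
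same formula.

\begin{definition}
With $n$ fixed, $P(m,u)$ is the probability that the conjunction of $m$ random
3-clauses and $u$ random unit clauses, all independent, is satisfiable.
\end{definition}

Throughout, $y\in(0,1)$ is a free parameter, the point of tangency, and
\[
a=1-3y^2+2y^3=(1-y)^2(1+2y)>0,\qquad b=3y^2>0 .
\]

\begin{lemma}\label{exchange}
For all $m,u\ge0$, \ $P(m+1,u)\le a\,P(m,u)+b\,P(m,u+1)$.
\end{lemma}

Repeated use of this lemma removes every 3-clause. What is left consists of
unit clauses only, and the satisfiable formulae of that kind are easily
counted. The outcome is the following bound.

\begin{proposition}\label{bound}
For all $n\ge1$, $m\ge0$ and $t>0$,
\[
P(m,0)\le \frac{m!}{(tn)^m}\,\Bigl[e^{at}\bigl(2e^{bt/2}-1\bigr)\Bigr]^n .
\]
\end{proposition}

Sections \ref{basic} and \ref{comb} prove these two statements. In Section
\ref{asym} we give values of $y$ and $t$ for which the right-hand side is
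exponentially small.

\section{The basic inequality for random formulae.}\label{basic}

\begin{proof}[Proof of Lemma \ref{exchange}]
Fix a satisfiable formula $F$. Call a literal \emph{blocked} if it is false in
every solution of $F$, and let $q$ be the number of blocked literals divided
by $2n$. For any clause $C$, the formula $F\wedge C$ is unsatisfiable iff
every solution of $F$ falsifies every literal of $C$, that is, iff all
literals of $C$ are blocked. This holds even when $C$ repeats a variable. So,
if $C_3$ is a random 3-clause and $C_1$ a random unit clause,
\[
\Pr(F\wedge C_3\text{ is satisfiable})=1-q^3,\qquad
\Pr(F\wedge C_1\text{ is satisfiable})=1-q .
\]
Now
\begin{equation}\label{cubic}
a+b(1-q)-(1-q^3)=q^3-3y^2q+2y^3=(q-y)^2(q+2y)\ge0 ,
\end{equation}
and therefore
\[
\Pr(F\wedge C_3\text{ is satisfiable})\le
a\,\mathbf 1_{\{F\text{ is satisfiable}\}}
+b\,\Pr(F\wedge C_1\text{ is satisfiable}).
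\]
This last inequality is also true for unsatisfiable $F$, since all three terms
then vanish. Averaging it over the formulae $F$ made of $m$ random 3-clauses
and $u$ random unit clauses gives the lemma.
\end{proof}

\section{Combinatorial analysis of the probability.}\label{comb}

\subsection{Counting satisfiable formulae of unit clauses.}

\begin{lemma}\label{units}
For all $u\ge0$ and $z>0$, \
$\displaystyle P(0,u)\le\frac{u!}{(2nz)^u}\,(2e^z-1)^n$.
\end{lemma}

\begin{proof}
A sequence of $u$ unit clauses is satisfiable iff no variable occurs in it
with both signs. Let $N_u=(2n)^uP(0,u)$ be the number of such sequences. To
specify one, choose for each $i$ the $u_i$ positions occupied by the variable
$x_i$, and then one sign for each variable that occurs. Thus, with $w_0=1$ and
$w_j=2$ for $j\ge1$,
\[
N_u=\sum_{u_1+\dots+u_n=u}u!\,\prod_{i=1}^n\frac{w_{u_i}}{u_i!},
\]
whence
\[
\sum_{u\ge0}N_u\frac{z^u}{u!}
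=\Bigl(\sum_{j\ge0}w_j\frac{z^j}{j!}\Bigr)^n=(2e^z-1)^n .
\]
The terms on the left are nonnegative, so none of them exceeds the total.
\end{proof}

\subsection{Eliminating the 3-clauses.}

\begin{proof}[Proof of Proposition \ref{bound}]
Since $a$ and $b$ are positive, Lemma \ref{exchange} can be iterated. By
induction on $k$ and Pascal's rule,
\[
P(m,0)\le\sum_{u=0}^k\binom ku a^{k-u}b^u\,P(m-k,u),\qquad 0\le k\le m .
\]
Take $k=m$. Lemma \ref{units} with $z=bt/2$ gives
$b^uP(0,u)\le u!\,(tn)^{-u}(2e^{bt/2}-1)^n$, so that
\[
P(m,0)\le\frac{m!}{(tn)^m}\,\bigl(2e^{bt/2}-1\bigr)^n
\sum_{u=0}^m\frac{(atn)^{m-u}}{(m-u)!}.
\]
The last sum is at most $e^{atn}$.
\end{proof}

\section{Asymptotics and numerical evaluation.}\label{asym}

\subsection{The exponential rate.}

Fix $c$, $y$ and $t$, and let $m=\lfloor cn\rfloor$. By Stirling's formula,
$m!/(tn)^m=O(\sqrt n)\,(c/(et))^{cn}$. Proposition \ref{bound} thus gives
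\begin{equation}\label{rate}
P(\lfloor cn\rfloor,0)=O\bigl(\sqrt n\,e^{n\Phi}\bigr),\qquad
\Phi=c\ln\frac ct-c+at+\ln\bigl(2e^{bt/2}-1\bigr).
\end{equation}
Any one pair $(y,t)$ with $\Phi<0$ will do, so there is no optimization to
justify.

\subsection{Choice of the parameters.}

We take $t=2.4/b$. The last term of $\Phi$ is then
\begin{equation}\label{num}
\ln\bigl(2e^{1.2}-1\bigr)<1.73 .
\end{equation}
Indeed, (\ref{num}) is equivalent to $e^{0.53}+e^{-1.2}>2$, and the Taylor
series of the exponential, cut after degrees $6$ and $7$ respectively, gives
\begin{align*}
e^{0.53}&>1+0.53+0.14045+0.02481+0.00328+0.00034+0.00003=1.69891,\\
e^{-1.2}&>1-1.2+0.72-0.288+0.0864-0.020736+0.004147-0.000711=0.3011 .
\end{align*}
We also use $\ln(1-h)<-h-h^2/2-h^3/3$ for $0<h<1$.

\medskip\noindent\textbf{The bound 4.506.}
Let $c=4.5$ and $y=0.4$. Then $a=0.648$, $b=0.48$, $t=5$ and $c/t=0.9$. As
$\ln0.9<-0.105$,
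\[
\Phi<-0.4725-4.5+3.24+1.73=-0.0025 .
\]
By (\ref{rate}) and Section \ref{model}, this already proves the theorem of
\cite{DBM}.

\medskip\noindent\textbf{The bound 4.4.}
Let $c=4.4$ and $y=0.41$. Then $a=0.633542$ and $b=0.5043$, so that
$at=2.4\,a/b<3.0151$ and $c/t=0.92455=1-0.07545$. Hence
\[
c\ln\frac ct<-4.4\,(0.07545+0.002846+0.000143)<-0.34513,
\]
and
\[
\Phi<-0.34513-4.4+3.0151+1.73=-0.00003 .
\]
By (\ref{rate}), $P(\lfloor4.4\,n\rfloor,0)=O(\sqrt n\,e^{-0.00003\,n})$. With
the two reductions of Section \ref{model}, Theorem \ref{main} follows. \qed

\medskip\noindent\textbf{Remark.}
Numerically, the best choice of $y$ and $t$ appears to give $c\approx4.396$.
The same figure was derived non-rigorously, from a factorized replica ansatz,
by Franz, Leone, Ricci-Tersenghi and Zecchina \cite{FLRZ}. Nothing above
depends on this observation.

\end{document}
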